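\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ow}{\overline{w}}
\newcommand{\Bin}{\operatorname{Bin}}

\begin{document}

\title{Constant-Weight and Constant-Composition Codes within a Polynomial Factor of the Johnson Bound\\ at Every Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Johnson-type bounds describe optimal constant-weight and constant-composition codes accurately when the weight is fixed. When the weight is a power of the length, the classical constructions can miss them by a factor exponential in the distance $d$. In this paper, we show that the Johnson bound for binary codes of length $n$ and weight $w$ is attained within a factor $O(\sqrt d\,)$ whenever $dw^2\le n$. For fixed $d=2h+2$ and all $w=o(\sqrt n\,)$, this improves the Graham--Sloane bound by the factor $(h/e)^h$, out of a possible $h!$. When $n$ is a sufficiently large power of $w$, the loss is reduced to $O(d^{\varepsilon})$. Over every fixed alphabet, and for every composition with $dw^4$ at most a constant multiple of $n$, we determine the size of an optimal constant-composition code within a factor polynomial in $d$ for odd $d$, and polynomial in $w$ for even $d$.

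\medskip
\noindent{\it Key words and phrases}: Constant-composition codes, constant-weight codes, group divisible codes, Johnson bound, packings

\smallskip
\noindent{\it AMS subject classifications}: Primary 94B65, 05B40.
\end{abstract}

\section{Introduction}

A constant-composition code (CCC) is a code in which each symbol occurs a prescribed number of times in every codeword. Binary constant-weight codes (CWCs), or equivalently packing designs, and permutation codes are special cases. The basic problem is to find the largest size $A_q(n,d,\ow)$ of a code with length $n$, distance $d$ and composition $\ow$. The standard upper bound comes from the counting argument of Johnson \cite{Johnson}, carried over to CCCs by Svanstr\"om et al.\ \cite{SOB}. Much of the literature asks how close this bound is to the truth.

For fixed weight, a great deal is known. Chee, Ge and Ling \cite{CGL} introduced group divisible codes to treat weight three. Wei, Zhang, Zhu and Ge \cite{WZZG} used them to settle ternary CCCs of weight four and distance six, apart from finitely many lengths. Decompositions of edge-colored digraphs handle other large distances \cite{Chee}. In the binary case, the Johnson bound is asymptotically tight for every fixed weight and distance by R\"odl's theorem \cite{Rodl}, and it is attained for large admissible lengths by Keevash's theorem \cite{Keevash}. For nonbinary counterparts at odd distance, see Liu and Shangguan \cite{LS} and Wang, Li and Shi \cite{WLS}.

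Much less is known when the weight $w$ grows like a power of $n$, even for binary codes. Write $d=2h+2$ and $t=w-h$. Kuzjurin \cite{Kuzjurin} obtained asymptotically optimal codes for fixed $t$ and $w=o(\sqrt n\,)$. The usual concatenation of a Reed--Solomon code \cite{KS} gives about $(n/w)^t$ codewords, which is short of the Johnson bound by a factor of at least roughly $\exp(t^2/2w)$. For small distances, the benchmark is the 1980 bound of Graham and Sloane \cite{GS}. Together with the Johnson bound it gives, for fixed $h$ and $w=o(n)$,
\begin{equation}\label{eq:GS}
(1-o(1))\,\frac{1}{n^h}\binom nw\ \le\ A_2(n,2h+2,w)\ \le\ (1+o(1))\,\frac{h!}{n^h}\binom nw .
\end{equation}
Preparata and Goethals codes \cite{MS} do better for $h=2,3$ at special lengths, and algebraic curves give improvements for certain parameters \cite{EZ,XL}. To our knowledge, no general construction for polynomial weights has removed the factorial gap in \eqref{eq:GS}. For nonbinary codes of large weight, see Luo et al.\ \cite{Luo} on CCCs and Yekhanin \cite{Yekhanin} on unrestricted codes of fixed distance.

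In this paper, we reduce the gap from $h!$ to $O(\sqrt h\,)$, uniformly over all parameters with $2hw^2\le n$. This range contains every distance when $w\le (n/2)^{1/3}$, and every weight $w=o(\sqrt n\,)$ when the distance is fixed. Table~\ref{tab} shows the first few constants. We then extend the result to all alphabets and compositions.

\begin{table}[ht]
\caption{Asymptotic bounds on $n^hA_2(n,2h+2,w)/\binom nw$ for $w=o(\sqrt n\,)$}\label{tab}
\centering
\begin{tabular}{l|ccccc}
\hline
$d=2h+2$ & $10$ & $12$ & $14$ & $16$ & $18$\\
\hline
Graham--Sloane lower bound & $1$ & $1$ & $1$ & $1$ & $1$\\
New lower bound $(h/e)^h$ & $4.6$ & $21$ & $115$ & $750$ & $5628$\\
Johnson upper bound $h!$ & $24$ & $120$ & $720$ & $5040$ & $40320$\\
\hline
\end{tabular}
\end{table}

The construction is elementary. Its ingredients are classical: the transversal design of a Reed--Solomon code, and averaging in the manner of Bassalygo and Elias \cite{Bassalygo}. What matters is the size of the field. We use about $n/h$ elements, where the usual concatenation uses $n/w$ and Graham and Sloane use $n$. The blocks of the design are then far too long, and we restrict them to a random set of $n$ points. A typical $t$-set of these points lies in exactly one restricted block. The number of further points of that block is approximately Poisson with mean $h$, so it equals $h$ with probability about $1/\sqrt{2\pi h}$.

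The paper is arranged as follows. Section 2 collects definitions and the upper bound. Sections 3 and 4 deal with $A_2(n,d,w)$ and $A_q(n,d,\ow)$ respectively. Section 5 summarizes the results and says what is left open.

\section{Preliminaries}

\subsection{Definitions and Notations}

We write $[m]=\{1,\dots,m\}$ and $(x)_k=x(x-1)\cdots(x-k+1)$. A binomial random variable with $r$ trials and success probability $\theta$ is denoted by $\Bin(r,\theta)$.

Let $g=q-1$. A word over $\{0,1,\dots,g\}$ has {\it composition} $\ow=[w_1,\dots,w_g]$ if each nonzero symbol $i$ occurs in it exactly $w_i$ times. We assume that $w_1\ge\dots\ge w_g\ge1$. The {\it weight} is $w=\sum_i w_i$, and the number of such words of length $n$ is
\[
M(n,\ow)=\frac{(n)_w}{w_1!\cdots w_g!}.
\]
The largest number of them with pairwise Hamming distance at least $d$ is $A_q(n,d,\ow)$. For $q=2$ we write $A_2(n,d,w)$ and identify words with their supports.

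Only the distances $3\le d\le 2w$ are nontrivial. Throughout, we put
\[
h=\lfloor (d-1)/2\rfloor,\qquad t=w-h,
\]
so that $1\le h<w$. Binary words of equal weight have even distance, so for $q=2$ we take $d=2h+2$.

\subsection{Upper Bounds}

Define
\[
U(n,h,\ow)=\frac{M(n,\ow)}{(n-w+h)_h}\,\min\, h_1!\cdots h_g!,
\]
where the minimum is over integers $0\le h_i\le w_i$ with sum $h$. For $q=2$ this is
\[
U(n,h,w)=\frac{h!}{(n-w+h)_h}\binom nw=\frac{(n)_t}{(w)_t}.
\]

\begin{lemma}[Johnson-type bound \cite{Johnson,SOB}]\label{upper}
$A_q(n,d,\ow)\le U(n,h,\ow)$.
\end{lemma}

\begin{proof}
In a codeword, replace $h_i$ occurrences of each symbol $i$ by $0$. This can be done in $\prod_i\binom{w_i}{h_i}$ ways. Two codewords that lead to the same word are at distance at most $2h<d$, so they coincide. There are $(n)_{w-h}/\prod_i(w_i-h_i)!$ possible results. Dividing, and using $(n)_w=(n)_{w-h}(n-w+h)_h$, we obtain the bound.
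\end{proof}

\subsection{Packings and Group Divisible Codes}

A {\it $t$-packing} on a set $X$ is a family of subsets ({\it blocks}), each of size at least $t$, any two of which share fewer than $t$ points. If all blocks have size $w=t+h$, it is a binary code of weight $w$ and distance at least $2h+2$.

A {\it group divisible code} \cite{CGL} is a code whose positions are partitioned into {\it groups} so that each codeword has at most one nonzero entry in each group. If it has distance at least $d$ and weight $w$ (or composition $\ow$), we call it a $w$-GDC$(d)$ (or a $\ow$-GDC$(d)$). It has {\it type} $k^m$ if there are $m$ groups of size $k$. Empty groups are allowed.

For a prime $Q$ and $1\le d\le \ell\le Q$, the Reed--Solomon code of length $\ell$ and distance $d$ is a subspace of $\F_Q^{\ell}$ with $Q^{d-1}$ cosets \cite{MS}.

\subsection{Some Estimates}

We shall use the inequalities $1-y\ge e^{-y-y^2}\ge e^{-2y}$, valid for $0\le y\le 1/2$. In particular,
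\begin{equation}\label{eq:fall}
(n-w+h)_h\ge (n-w)^h\ge n^he^{-2hw/n}\qquad (n\ge 2w).
\end{equation}
By Stirling's formula, the number $P_h=h^he^{-h}/h!$ satisfies
\begin{equation}\label{eq:stirling}
\frac1{e\sqrt h}\le P_h\le\frac1{\sqrt{2\pi h}}.
\end{equation}

The next statement follows from Bertrand's postulate and Ingham's theorem on prime gaps.

\begin{theorem}[see \cite{Ingham}]\label{primes}
There is an absolute integer constant $C_0\ge1$ such that, for every real $x\ge1$, the least prime $p\ge x$ satisfies $p\le\min\{2x,\;x+C_0x^{2/3}\}$.
\end{theorem}

\begin{lemma}\label{mode}
Let $\sigma\ge1$. An integer-valued random variable with variance at most $\sigma^2$ takes its most likely value with probability at least $1/(7\sigma)$.
\end{lemma}

\begin{proof}
By Chebyshev's inequality, it lies within $2\sigma$ of its mean with probability at least $3/4$. This range contains at most $5\sigma$ integers.
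\end{proof}

\section{Estimating the Value of $A_2(n,d,w)$}

In this section, we first construct binary GDCs and then choose their parameters.

\subsection{Random Restriction Construction}

\begin{construction}\label{restrict}
Let $p\ge w$ be a prime. Let $X$ be partitioned into groups $G_x$, $x\in\F_p$, of sizes $k_x\le p$. Then there is a binary $w$-{\rm GDC}$(2h+2)$ with these groups and size at least
\[
p^{-h}\sum_{I\subseteq\F_p,\ |I|=w}\ \prod_{x\in I}k_x\ \prod_{x\notin I}\Bigl(1-\frac{k_x}{p}\Bigr).
\]
\end{construction}

\begin{proof}
Choose injections $\iota_x:G_x\to\F_p$ uniformly and independently. For each polynomial $f$ over $\F_p$ of degree less than $t$, put
\[
B_f=\bigcup_{x\in\F_p}\{v\in G_x:\ \iota_x(v)=f(x)\}.
\]
This set meets each group at most once. If $B_f$ and $B_{f'}$ have a common point in $G_x$, then $f(x)=f'(x)$. Hence $|B_f\cap B_{f'}|\le t-1$ for $f\ne f'$. So the sets $B_f$ of size exactly $w$ are distinct and form a $w$-GDC$(2h+2)$.

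For fixed $f$, the set $B_f$ meets $G_x$ with probability $k_x/p$, independently for different $x$. There are $p^{w-h}$ polynomials. The expected number of sets of size $w$ is therefore the stated quantity, and some choice of the injections gives at least that many.
\end{proof}

For example, taking all groups of size $k\le p$ gives
\[
A_2(kp,2h+2,w)\ge\binom pw\frac{k^w}{p^h}\Bigl(1-\frac kp\Bigr)^{p-w}.
\]

\subsection{Case of Length $n\ge 2w^2$}

\begin{theorem}\label{binary}
Let $1\le h<w$ and $n\ge2w^2$, and put $z=hw^2/n$. Then
\[
A_2(n,2h+2,w)\ \ge\ P_h\,\exp\bigl(-3z-C_0^2z^{2/3}\bigr)\,U(n,h,w).
\]
\end{theorem}

\begin{proof}
Let $p$ be the least prime with $p\ge n/h$, and let $\lambda=n/p$. Then $p\ge 2w$ and $\lambda\le h$. Partition the $n$ positions into $p$ groups of sizes $\lfloor\lambda\rfloor$ or $\lceil\lambda\rceil$. Thus $k_x\le h$, and $k_x/p\le h^2/n\le1/2$. We estimate the terms in Construction~\ref{restrict}.

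First, $\sum_x k_x/p=\lambda$ and $\sum_x (k_x/p)^2\le\lambda h^2/n\le z$. Hence, for every $I$,
\[
\prod_{x\notin I}(1-k_x/p)\ge\prod_{x\in\F_p}(1-k_x/p)\ge e^{-\lambda-z}.
\]

Second, $\sum_I\prod_{x\in I}k_x$ counts the $w$-sets that meet each group at most once. Choosing the points one at a time shows that this number is at least
\[
\frac1{w!}\prod_{i=0}^{w-1}(n-ih)\ge\binom nw\prod_{i=0}^{w-1}e^{-2ih/n}\ge\binom nw e^{-z}.
\]
Since $p^{-h}=\lambda^hn^{-h}$, we obtain
\begin{equation}\label{eq:lambda}
A_2(n,2h+2,w)\ge\binom nw n^{-h}\,\lambda^he^{-\lambda}\,e^{-2z}.
\end{equation}

Third, write $\lambda=h(1-y)$. Theorem~\ref{primes} gives $0\le y\le1/2$ and $y\le C_0(h/n)^{1/3}$. So $hy^2\le C_0^2(h^3/n)^{2/3}\le C_0^2z^{2/3}$, and
\[
\lambda^he^{-\lambda}=h!\,P_h\bigl((1-y)e^y\bigr)^h\ge h!\,P_h\,e^{-hy^2}\ge h!\,P_h\exp(-C_0^2z^{2/3}).
\]

Finally, \eqref{eq:fall} and $w\ge2$ give $U(n,h,w)\le\binom nw h!\,n^{-h}e^{z}$. Substituting the last two estimates in \eqref{eq:lambda} completes the proof.
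\end{proof}

\begin{corollary}\label{cor}
Let $1\le h<w$.
\begin{enumerate}
\item[(i)] There is an absolute constant $c_0>0$ such that $A_2(n,2h+2,w)\ge c_0h^{-1/2}\,U(n,h,w)$ whenever $n\ge2hw^2$.
\item[(ii)] If $hw^2=o(n)$, then $A_2(n,2h+2,w)\ge(1-o(1))\bigl(\frac{h}{en}\bigr)^h\binom nw$.
\item[(iii)] If $n\ge2w^2$, then $\log A_2(n,2h+2,w)=\log\binom nw-h\log(n/h)+O(h)$, with an absolute implied constant.
\end{enumerate}
\end{corollary}

\begin{proof}
In the three cases we have $z\le1/2$, $z\to0$ and $z\le h/2$ respectively. Apply Theorem~\ref{binary} together with Lemma~\ref{upper}, \eqref{eq:fall}, \eqref{eq:stirling} and the inequality $(n-w+h)_h\le n^h$.
\end{proof}

Some restriction on the weight is necessary in (i). Take $t=2$ and $w=\lceil2\sqrt n\,\rceil$. The second Johnson bound \cite{Johnson} allows at most $n(w-1)/(w^2-n)=O(\sqrt n\,)$ codewords, which is only a fraction $O(1/h)$ of $U(n,h,w)$.

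\subsection{Case of Length $n\ge w^C$}

The factor $\sqrt h$ arises because the sizes of the sets $B_f$ fluctuate. We can shrink the fluctuation by repeating the construction inside each block, as in Wilson's fundamental construction (compare \cite{CGL}), with a field that depends on the size of the block.

The {\it excess} of a block $B$ of a $t$-packing on $X$ is $|B|-t$, and its {\it mass} is $(|B|)_t/|X|^t$. The mass of a family of blocks is the sum of their masses.

\begin{construction}[Thinning]\label{thin}
Let $\B$ be a $t$-packing on $X$ with mass $\alpha$. Let $N$ be a positive integer and $S$ a set of nonnegative integers. Suppose that for each excess $r$ occurring in $\B$ there is a prime $p\ge\max\{N,t+r\}$ with
\[
\Pr\bigl(\Bin(r,N/p)\in S\bigr)\ge\beta .
\]
Then there is a $t$-packing on $X\times[N]$ with mass at least $\alpha\beta$ and all excesses in $S$.
\end{construction}

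\begin{proof}
Let $B\in\B$ have excess $r$, let $p$ be the corresponding prime, and put $\theta=N/p$. Identify $B$ with a subset of $\F_p$ and choose independent uniform injections $\iota_x:[N]\to\F_p$ for $x\in B$. For each polynomial $f$ of degree less than $t$, put
\[
B_f=\{(x,i)\in B\times[N]:\ \iota_x(i)=f(x)\}.
\]
Do this for every $B$, and keep the sets with $|B_f|-t\in S$. Two sets arising from the same block share fewer than $t$ points, as before. So do two sets arising from different blocks, because each projects injectively into its own block.

The expected total mass of the sets of excess $j$ arising from $B$ is
\[
p^t\binom{t+r}{t+j}\theta^{t+j}(1-\theta)^{r-j}\,\frac{(t+j)_t}{(N|X|)^t}
=\frac{(t+r)_t}{|X|^t}\binom rj\theta^j(1-\theta)^{r-j}.
\]
Summing over $j\in S$ and $B\in\B$ shows that the expected mass kept is at least $\alpha\beta$.
\end{proof}

For the rest of this section, let $N=(8C_0w)^3$.

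\begin{lemma}\label{choose}
Let $r$ be an integer and $1\le\mu\le\min\{r,4w\}$. There is a prime $p\ge\max\{N,w+r\}$ with $\mu-\frac12\le rN/p\le\mu$.
\end{lemma}

\begin{proof}
Let $p$ be the least prime that is at least $x=rN/\mu$. We have $x\ge N\ge2w$ and $x\ge2r$, so $p$ is large enough. By Theorem~\ref{primes},
\[
\mu\ge \frac{rN}{p}=\frac{\mu x}{p}\ge\mu\bigl(1-C_0x^{-1/3}\bigr)\ge\mu-4wC_0N^{-1/3}=\mu-\tfrac12. \qedhere
\]
\end{proof}

\begin{lemma}\label{rounds}
Put $b_i=h^{(2/3)^i}$. Let $s\ge1$ and $m\ge4w^3$ be integers, and suppose that $\delta=12s\,b_s^{-1/2}\le1/2$. Then there is a $t$-packing on $mN^s$ points with mass at least $(1-t^2/m)(1-\delta)$ and all excesses in $[h+b_s,\,h+3b_s]$.
\end{lemma}

\begin{proof}
Start with the single block $[m]$, whose mass is at least $1-t^2/m$. For $i=1,\dots,s$, apply Construction~\ref{thin} with $S$ the set of integers in $[h+b_i,h+3b_i]$, using the primes given by Lemma~\ref{choose} for $\mu=h+2b_i$.

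The hypotheses of Lemma~\ref{choose} hold. Indeed, $\mu\le3h$. In the first round $r=m-t\ge\mu$. In later rounds $r\ge h+b_{i-1}\ge\mu$, since $b_{i-1}=b_i^{3/2}$ and $b_i\ge b_s\ge4$.

The variable $Y=\Bin(r,N/p)$ has mean in $[\mu-\frac12,\mu]$ and variance at most $\min\{\mathbb EY,\,r-\mathbb EY\}$. For $i=1$ we have $\mathbb EY\le3b_0$. For $i\ge2$ we have $r-\mathbb EY\le 3b_{i-1}$. In both cases Chebyshev's inequality gives
\[
\Pr(Y\notin S)\le\frac{3b_i^{3/2}}{(b_i-\frac12)^2}\le12\,b_i^{-1/2}\le\frac\delta s .
\]
The $s$ rounds therefore keep a fraction at least $(1-\delta/s)^s\ge1-\delta$ of the mass.
\end{proof}

\begin{theorem}\label{long}
For each $0<\varepsilon<1$ there are constants $C,c>0$ such that the following hold for $1\le h<w$ and $n\ge w^C$.
\begin{enumerate}
\item[(i)] $A_2(n,2h+2,w)\ge c\,h^{-\varepsilon}\,U(n,h,w)$.
\item[(ii)] $A_2(n,2h+2,w)=(1-o(1))\,U(n,h,w)$ as $w\to\infty$, uniformly for $w-h\le w^{1-\varepsilon}$.
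\end{enumerate}
\end{theorem}

\begin{proof}
Fix $s$ with $(2/3)^s\le\varepsilon/2$, and put $b=b_s\le h^{\varepsilon/2}$. Choose $C$ so that $w^C\ge4w^3N^{s+1}$ for all $w\ge2$. For bounded $h$, part (i) follows from Corollary~\ref{cor}(i), while in part (ii) we have $h\to\infty$. So we may assume that $h$ is large enough for Lemma~\ref{rounds} to apply.

We use $j=s+1$ rounds for (i) and $j=s$ rounds for (ii), starting from $m=\lfloor n/N^j\rfloor\ge4w^3$ points. The final point set $X$ has size $mN^j\le n$, and $|X|^t\ge(1-t/m)n^t$. Hence, if a packing on $X$ has mass $\alpha$ and its blocks have size at most $k$, then the number of blocks is at least
\begin{equation}\label{eq:count}
\frac{\alpha|X|^t}{(k)_t}\ge\alpha\Bigl(1-\frac tm\Bigr)\frac{(w)_t}{(k)_t}\,U(n,h,w).
\end{equation}

(i) Take the packing of Lemma~\ref{rounds}. For each excess $r$, apply Lemma~\ref{choose} with $r+1$ in place of $r$ and with $\mu=h+\frac12$. Then $\theta=N/p$ satisfies $\lfloor(r+1)\theta\rfloor=h$, so $h$ is a most likely value of $\Bin(r,\theta)$. The variance is at most $(r+1)(1-\theta)\le r+1-h\le4b$. By Lemma~\ref{mode}, Construction~\ref{thin} applies with $S=\{h\}$ and $\beta=1/(14\sqrt b\,)$. All blocks now have size $w$, and \eqref{eq:count} with $k=w$ gives the claim.

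(ii) The packing of Lemma~\ref{rounds} has mass $1-o(1)$, and its block sizes lie between $w$ and $k=w+\lfloor3b\rfloor$. Replacing each block by one of its $w$-subsets gives a code of the same size. Since $t\le w^{1-\varepsilon}$ and $h\sim w$, we have
\[
(k)_t/(w)_t\le\exp(3bt/h)=1+o(1).
\]
The claim follows from \eqref{eq:count} and Lemma~\ref{upper}.
\end{proof}

\section{Estimating the Value of $A_q(n,d,\ow)$}

In this section, we inflate the binary codes of Section 3 to codes of arbitrary composition.

\subsection{Inflation Construction}

Moving a nonzero entry within its group contributes $2$ to the Hamming distance, while changing its symbol contributes $1$. We therefore describe each nonzero entry by two Reed--Solomon coordinates, only one of which depends on the symbol. The numbers $a_i$ below let us give less room to rare symbols.

\begin{construction}\label{inflate}
Let $\B$ be a binary code of length $m$, weight $w$ and distance at least $2h+2$. Let $Q\ge2w$ be a prime, and let $a,a_1,\dots,a_g$ be positive integers with $a_i\le a$ and $\sum_ia_i\le Q$. Then for $d\in\{2h+1,2h+2\}$ there is a $\ow$-{\rm GDC}$(d)$ of type $(aQ)^m$ with size at least
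\[
\frac{|\B|}{Q^{d-1}}\cdot\frac{w!}{w_1!\cdots w_g!}\prod_{i=1}^g(a_iQ)^{w_i}.
\]
\end{construction}

\begin{proof}
The groups are $\{x\}\times[a]\times\F_Q$ for $x\in[m]$. Fix an injection $\psi$ from $\{(i,j):i\in[g],\ j\in[a_i]\}$ to $\F_Q$.

For $B\in\B$, let $W_B$ consist of the words of composition $\ow$ that have exactly one nonzero entry in each group indexed by $B$, and in which the symbol $i$ occurs only at positions $(x,j,u)$ with $j\le a_i$. Then
\[
|W_B|=\frac{w!}{w_1!\cdots w_g!}\prod_i(a_iQ)^{w_i}.
\]
Map $W_B$ injectively into $(\F_Q^2)^B\cong\F_Q^{2w}$ by recording the pair $(\psi(i,j),u)$ at $x$ when the symbol $i$ occurs at $(x,j,u)$. Some coset of the Reed--Solomon code of length $2w$ and distance $d$ contains at least $|W_B|/Q^{d-1}$ of the images. Keep the corresponding words, and take the union over all $B$.

Words from different blocks are at distance at least $2h+2$. Now consider two words from the same block, and one group of that block. If their nonzero entries in this group are at different positions, the group contributes $2$ to their distance and at most $2$ to the distance of their images. If the positions agree and the symbols differ, it contributes $1$ to both. Otherwise it contributes nothing. So the distance of the words is at least that of their images, which is at least $d$.
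\end{proof}

\subsection{Case of an Arbitrary Composition}

Since $0<h<w$, there is a real $\mu$ with $h/g\le\mu<w_1$ and $\sum_i\min\{w_i,\mu\}=h$. Put $y_i=\min\{w_i,\mu\}$, and choose $h_i\in\{\lfloor y_i\rfloor,\lceil y_i\rceil\}$ with $\sum_ih_i=h$. Then $1/g\le y_i\le h$ and $0\le h_i\le w_i$.

\begin{lemma}\label{multi}
With this notation,
\[
h!\prod_{i=1}^g(y_i/h)^{h_i}\ \ge\ (7q)^{-g}\,h^{-(g-1)/2}\prod_{i=1}^gh_i!\,.
\]
\end{lemma}

\begin{proof}
A Poisson variable with mean $y_i$ has variance at most $h$, and $\lfloor y_i\rfloor$ is a most likely value. The probability of $\lfloor y_i\rfloor+1$ is at least $y_i/(y_i+1)\ge1/q$ times that of $\lfloor y_i\rfloor$. So Lemma~\ref{mode} gives $e^{-y_i}y_i^{h_i}/h_i!\ge1/(7q\sqrt h\,)$. Now use \eqref{eq:stirling} and the identity
\[
\frac{h!}{\prod_i h_i!}\prod_i(y_i/h)^{h_i}=\frac1{P_h}\prod_i\frac{e^{-y_i}y_i^{h_i}}{h_i!}. \qedhere
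\]
\end{proof}

\begin{theorem}\label{ccc}
For each $q\ge2$ there is a constant $c_q>0$ such that, for every composition $\ow$, every $1\le h<w$ and every $n\ge128(q-1)^2hw^4$,
\[
A_q(n,2h+1,\ow)\ge\frac{c_q}{h^{(q-1)/2}}\,U(n,h,\ow),\qquad
A_q(n,2h+2,\ow)\ge\frac{c_q}{w\,h^{(q-1)/2}}\,U(n,h,\ow).
\]
\end{theorem}

\begin{proof}
Put $\theta_i=y_i/\mu\le1$ and $\Theta=\sum_i\theta_i=h/\mu$. As $\theta_1=1$, we have $1\le\Theta\le g$. If $\theta_i<1$, then $y_i=w_i=h_i$. Hence
\begin{equation}\label{eq:theta}
\Theta^{-h}\prod_i\theta_i^{w_i}=\Theta^{-h}\prod_i\theta_i^{h_i}=\prod_i(y_i/h)^{h_i}.
\end{equation}
Take a prime $Q$ with $4gw\le Q\le8gw$, and set
\[
a=\lfloor(Q-g)/\Theta\rfloor,\qquad a_i=\lceil\theta_ia\rceil,\qquad k=aQ,\qquad m=\lfloor n/k\rfloor .
\]
Then $1\le a_i\le a$ and $\sum_ia_i\le a\Theta+g\le Q$. Also $k\le Q^2\le64g^2w^2$, so $m\ge2hw^2$. Corollary~\ref{cor}(i) supplies a binary code $\B$ of length $m$, weight $w$ and distance at least $2h+2$ with
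\[
|\B|\ge c_0h^{-1/2}\binom mw\frac{h!}{m^h}.
\]
Apply Construction~\ref{inflate} with $d=2h+1$ and append $n-mk$ zero positions. Since $a_iQ\ge\theta_ik$, we get
\begin{equation}\label{eq:size}
A_q(n,2h+1,\ow)\ge c_0h^{-1/2}\cdot\frac{(m)_w\,k^w}{\prod_iw_i!}\cdot\frac{h!\prod_i\theta_i^{w_i}}{(mQ^2)^h}.
\end{equation}

We have $w^2k\le n/2$, and therefore $(m)_w\,k^w\ge(n-wk)^w\ge n^w/2$. Further, $a\Theta\ge Q-2g\ge Q(1-\frac1{2w})$, and therefore $(mQ^2)^h\le(nQ/a)^h\le2(n\Theta)^h$. Inserting these estimates, \eqref{eq:theta} and Lemma~\ref{multi} in \eqref{eq:size} yields
\[
A_q(n,2h+1,\ow)\ge\frac{c_0}{4(7q)^g}\,h^{-g/2}\,\frac{M(n,\ow)}{n^h}\prod_ih_i!\,.
\]
By \eqref{eq:fall}, $U(n,h,\ow)\le2M(n,\ow)\,n^{-h}\prod_ih_i!$. This proves the first inequality. For $d=2h+2$, Construction~\ref{inflate} loses one more factor $Q\le8gw$, which proves the second.
\end{proof}

\section{Conclusion}

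We have shown that, for weights up to a fixed power of the length, the Johnson-type bound is correct within a polynomial factor at every distance and for every composition. Lemma~\ref{upper}, Corollary~\ref{cor} and Theorems~\ref{long} and~\ref{ccc} can be summarized as follows.

\begin{theorem}
Let $1\le h<w$ and $t=w-h$. If $n\ge2hw^2$, then
\[
\frac{c_0}{\sqrt h}\cdot\frac{\binom nt}{\binom wt}\ \le\ A_2(n,2h+2,w)\ \le\ \frac{\binom nt}{\binom wt},
\]
where $c_0>0$ is absolute. Furthermore, for fixed $0<\varepsilon<1$, the factor $c_0/\sqrt h$ can be replaced by
\begin{enumerate}
\item $(1-o(1))\,h^he^{-h}/h!$ when $hw^2=o(n)$;
\item $c(\varepsilon)\,h^{-\varepsilon}$ when $n\ge w^{C(\varepsilon)}$;
\item $1-o(1)$ when $n\ge w^{C(\varepsilon)}$, $t\le w^{1-\varepsilon}$ and $w\to\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}
Let $q\ge2$ be fixed, let $\ow$ be any composition of weight $w$, let $3\le d\le2w$, and put $h=\lfloor(d-1)/2\rfloor$. If $n\ge128(q-1)^2hw^4$, then
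\[
1\ \le\ \frac{U(n,h,\ow)}{A_q(n,d,\ow)}\ \le\
\begin{cases}
O\bigl(d^{(q-1)/2}\bigr),&\text{if $d$ is odd};\\
O\bigl(w\,d^{(q-1)/2}\bigr),&\text{if $d$ is even},
\end{cases}
\]
where the implied constants depend only on $q$.
\end{theorem}

These results are estimates, not exact values, and the codes are obtained by averaging. We have not shown that the factor $\sqrt h$ can be removed throughout the range $hw^2=o(n)$. For fixed distance, our method gives no improvement on \eqref{eq:GS} once $w/\sqrt n\to\infty$, because almost all $w$-sets then meet some group twice. For nonbinary codes of even distance, we do not know how much of the extra factor $w$ is necessary.

\end{document}
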